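# Spin Cat States in an Engineered Dicke Model with a Cooperativity Linear in the Atom Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-axis twisting in a cavity-engineered Dicke model produces a spin cat state of $N$ atoms, but photon loss and spontaneous emission together demand a single-atom cooperativity $C$ of order $N^2$. We show that a cooperativity of order $N$ is enough. Photon loss during the twisting only randomizes the axis of the cat, and we construct a pulse sequence that realigns this axis through the same lossy cavity. The scheme is deterministic and uses global controls only, with no detector and no ancilla atom. For large $N$ at fixed $C/N$, its infidelity is at most $(N/C)[60\ln(C/N)+11]$. We also prove that no deterministic protocol in this model can do better than $9(N/C)\ln(C/N)$, to leading order in large $C/N$. The optimal scaling is thereby determined, including the logarithm.

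## I. INTRODUCTION

A spin cat state, or Greenberger–Horne–Zeilinger state, is a superposition of two opposite, fully polarized states of an atomic ensemble. It reaches the Heisenberg limit of phase estimation and can be generated by one-axis twisting [1–3]. Groiseau, Masson and Parkins [4] proposed obtaining this twisting from a Dicke model engineered with cavity-assisted Raman transitions, and conditioning on the absence of cavity emission. They identified the cooperativity as the main obstacle. A large cavity detuning suppresses photon loss, but it also exposes the atoms to more spontaneous emission, so that a fixed fidelity requires $C\propto N^2$.

The same conflict appears in other cavity schemes. Deterministic gates typically have errors proportional to $C^{-1/2}$ [5]. Jandura *et al.* [6] derived an error of order $N/\sqrt C$ for a geometric gate that generates cat states, and unheralded preparation by Grover iteration also scales as $C^{-1/2}$ [7]. Engineered decay reaches $1/C$ for two atoms [8]. Cat states can now be generated in the minimal time allowed by all-to-all interactions [9,10], but those results take the interactions as given. For a blockade scheme, Zhao *et al.* [11] found numerically an error that grows only as $(\ln N)/C$. That fit excludes the information carried off by the cavity output, which they treat separately and propose to suppress with a single-sided cavity. Once cavity loss is counted, any scheme that does not repair its losses has a first-order error of at least $\sqrt{N/C}$ (Appendix D).

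Here we let the cavity lose many photons and repair the damage afterwards. In the model of Ref. [4], we show that the best deterministic protocol has

$$
\big(9-o(1)\big)\frac NC\ln\frac CN\;\le\;1-F\;\le\;\big(60+o(1)\big)\frac NC\ln\frac CN \tag{1}
$$

as $C/N\to\infty$ with $C\le N^{4/3}/\ln^4N$.

Several ingredients are known. Collective phase noise acts on a twisted state as a random rotation [12]. Correcting a shift by measuring it modulo a period is the idea of Gottesman, Kitaev and Preskill [13]. Parity-preserving dissipation has been proposed to stabilize cats of oscillators [14], weakly excited ensembles [15] and single large spins [16]. Our contributions are a correction for a full-size cat whose own losses vanish at $C\propto N$, and the matching lower bound. A threshold $C\sim N$ has been noted for Heisenberg scaling with a particular twisting echo [17], whereas our bound covers all pulse sequences.

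In Section II we define the model and solve the lossy twisting dynamics. Section III presents the correction and derives its fidelity. In Section IV we prove the lower bound and discuss the required parameters, and Section V concludes. The longer estimates are given in the appendices.

## II. ONE-AXIS TWISTING WITH LOSS

### A. Engineered Dicke model

We take an even number $N=2S$ of spin-1/2 atoms, initially in $|S,S\rangle_z$, and a cavity mode $\hat a$, initially in its vacuum state. With $\hbar=1$ and $\mathcal D[\hat O]\hat\rho=2\hat O\hat\rho\hat O^\dagger-\{\hat O^\dagger\hat O,\hat\rho\}$, the master equation is [4]

$$
\dot{\hat\rho}=-i[\hat H,\hat\rho]+\kappa\mathcal D[\hat a]\hat\rho+\frac{\gamma_{\rm eff}}2\sum_{n=1}^N\Big(\mathcal D[\hat S_z^{(n)}]+\mathcal D[\hat S_+^{(n)}]+\mathcal D[\hat S_-^{(n)}]\Big)\hat\rho . \tag{2}
$$

We write the Hamiltonian as

$$
\hat H=\omega\hat a^\dagger\hat a+\mathbf f\cdot\hat{\mathbf S}+\hat X_1\,\mathbf g_1\cdot\hat{\mathbf S}+\hat X_2\,\mathbf g_2\cdot\hat{\mathbf S}, \tag{3}
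$$

where $\hat X_1=\sqrt2\,\hat x=\hat a+\hat a^\dagger$ and $\hat X_2=\sqrt2\,\hat p=-i(\hat a-\hat a^\dagger)$. The Raman couplings $\lambda_\pm$ of Ref. [4] correspond to $\mathbf g_1=(\lambda_++\lambda_-)\mathbf e_x/\sqrt N$ and $\mathbf g_2=(\lambda_+-\lambda_-)\mathbf e_y/\sqrt N$. Other axes and quadratures are selected by the laser phases and by global spin rotations. A *protocol* is a piecewise continuous choice of $\omega$, $\mathbf f$, $\mathbf g_1$ and $\mathbf g_2$ as functions of time.

Spontaneous emission is proportional to the laser intensity,

$$
\gamma_{\rm eff}=\frac{12}{C}\frac{g^2}{\kappa},\qquad g^2=|\mathbf g_1|^2+|\mathbf g_2|^2 . \tag{4}
$$

Here $C=2g_0^2/(\kappa\gamma)$, with $g_0$ the bare atom–cavity coupling and $\gamma$ the atomic linewidth. The factor 12 is the estimate of Ref. [4] for $^{87}$Rb, and a different value would only rescale $C$.

The atomic terms of Eq. (2) apply Pauli errors $\hat\sigma_x,\hat\sigma_y,\hat\sigma_z$ to each atom at the state-independent rates $\gamma_{\rm eff}/2$, $\gamma_{\rm eff}/2$ and $\gamma_{\rm eff}/4$. If $F_0$ is the fidelity without these errors, the true fidelity obeys

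$$
F\ge e^{-\mu}F_0,\qquad \mu=\frac{15N\tau}{C},\qquad \tau=\int\frac{g^2}{\kappa}\,dt . \tag{5}
$$

We call $\tau$ the exposure. The atoms do not decohere while the lasers are off. We therefore treat weak driving, and waiting for the cavity to empty, as limits, which protocols of finite duration approach arbitrarily closely.

### B. Evolution under a constant coupling

Consider $\hat H=\omega\hat a^\dagger\hat a+g\hat X_1\hat S_x$ without spontaneous emission. In the interaction picture of the cavity and its reservoir,

$$
[\hat X_1(t_1),\hat X_1(t_2)]=-2i\,e^{-\kappa|t_1-t_2|}\sin\omega(t_1-t_2).
$$

The Magnus series thus terminates, and the propagator is exactly

$$
\hat U=e^{-i\hat\Xi\hat S_x}e^{i\theta\hat S_x^2},\qquad \hat\Xi=g\int_0^t\hat X_1(t_1)\,dt_1 . \tag{6}
$$

If the cavity starts in a coherent state, $\hat\Xi$ has a Gaussian distribution, and

$$
\begin{aligned}
\theta&=g^2\int_0^t\!dt_1\!\int_0^{t_1}\!dt_2\,e^{-\kappa(t_1-t_2)}\sin\omega(t_1-t_2),\\
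\operatorname{Var}\hat\Xi&=2g^2\int_0^t\!dt_1\!\int_0^{t_1}\!dt_2\,e^{-\kappa(t_1-t_2)}\cos\omega(t_1-t_2).
\end{aligned} \tag{7}
$$

Tracing out the light leaves a twist followed by a Gaussian random rotation about $x$.

Define the coherent spin states $|\vartheta\rangle=e^{i\vartheta\hat S_x}|S,S\rangle_z$ and the tilted cat states

$$
|\Psi_\vartheta\rangle=e^{i\pi\hat S_x^2/2}|\vartheta\rangle=\frac{1+i}2|\vartheta\rangle+\frac{1-i}2|\vartheta+\pi\rangle . \tag{8}
$$

The target is $|\Psi_0\rangle$, as in Ref. [4], and $F=\langle\Psi_0|\hat\rho|\Psi_0\rangle$.

For a weak, long pulse, Eq. (7) gives $\theta=g^2t\omega/(\omega^2+\kappa^2)$ and $\operatorname{Var}\hat\Xi=2\theta/r$, where $r=\omega/\kappa>0$. Stopping at $\theta=\pi/2$ prepares $|\Psi_\vartheta\rangle$ with a Gaussian random tilt of zero mean, and

$$
\operatorname{Var}\vartheta=\frac\pi r,\qquad \tau=\frac\pi2\Big(r+\frac1r\Big). \tag{9}
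$$

### C. Fidelity without correction

A small tilt costs an infidelity $N\vartheta^2/4$. To first order,

$$
1-F\simeq\frac{\pi N}{4r}+\frac{15\pi Nr}{2C}, \tag{10}
$$

whose minimum is about $8.6\,N/\sqrt C$. Conditioning on no cavity emission, with a perfect detector, replaces the first term by $\frac12(\pi N/4r)^2$. This follows by expanding the no-jump fidelity of Ref. [4], and gives $1-F\propto(N^2/C)^{2/3}$. In both cases one needs $r\gtrsim N$, and hence $C\gtrsim N^2$.

However, each $|\Psi_\vartheta\rangle$ is still a perfect cat. If all tilts $|\vartheta|<\pi/2$ can be undone, the first term of Eq. (10) becomes $\operatorname{erfc}\sqrt{\pi r/8}$, which does not depend on $N$. The task is to do this with the same lossy hardware, and without revealing the branch of the cat.

## III. REALIGNMENT OF THE CAT AXIS

### A. Implementation

Throughout this section $C\ge1$ and

$$
\phi=N^{-1/6},\qquad \delta^2=\frac{N^{1/3}}{\sqrt C}+\frac1{N^{1/3}} . \tag{11}
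$$

The constant $K$ and those implied by $O(\cdot)$ are absolute.

The basic pulse is a *kick* $e^{-is\hat q\hat S_e}$, where $\hat q$ is $\hat x$ or $\hat p$ and $\hat S_e$ is a spin component. It is obtained at $\omega=0$ by applying a coupling $g=\kappa|s|/(\sqrt2\,\ell)$ for a time $\ell/\kappa$. We use

$$
\hat A=e^{-i\hat x\hat S_x/\sqrt S},\qquad \hat B(u)=e^{-iu\hat p\hat S_x/\sqrt S}, \tag{12}
$$

and the standard four-kick loop [18] with $s^2=\phi/N$,

$$
\hat T=e^{is\hat x\hat S_z}e^{is\hat p\hat S_z}e^{-is\hat x\hat S_z}e^{-is\hat p\hat S_z}=e^{-i\phi\hat S_z^2/N}. \tag{13}
$$

The loop leaves any state stored in the cavity unchanged.

The weak twist $\hat T$ shifts $\hat S_x$ by about $-\phi S\sin\vartheta\cos\vartheta$. This shift reveals the tilt, but it is the same for both branches of the cat. It is also cheap, since the twisting angle is $\phi/N$ rather than $\pi/2$.

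The full protocol has three stages:

1. Apply the twisting pulse of Section II B.
2. Apply $J=\lceil2\ln N\rceil$ coarse rounds, which reduce the tilt to roughly $N^{-1/3}$.
3. Apply one final round, which transfers the remaining tilt to the cavity.

The cavity is allowed to empty before each round.

### B. Cavity decay and spontaneous emission

Compare a lossy kick with the ideal one, including the emitted field in the state vector. The squared norm of the difference (Appendix A) and the mean number of Pauli errors [Eq. (5)] satisfy

$$
\epsilon_{\rm kick}^2\le2\ell\big(2\langle\hat a^\dagger\hat a\rangle+s^2\langle\hat S_e^2\rangle\big),\qquad \mu_{\rm kick}=\frac{15Ns^2}{2\ell C}, \tag{14}
$$

with averages taken before the kick. We choose the durations as follows. The third column is established in Appendices B and C.

| Kicks | $s^2$ | $\langle\hat a^\dagger\hat a\rangle+s^2\langle\hat S_e^2\rangle$ | $\ell$ |
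|---|---|---|---|
| in $\hat T$ and $\hat T^\dagger$ | $\phi/N$ | $O(\phi N)$ | $(NC)^{-1/2}$ |
| $\hat B$ in a coarse round | $2/N$ | $O(\phi^2N)$ | $(\phi^2NC)^{-1/2}$ |
| $\hat A,\hat B$ in the final round | $O(\phi^{-2}/N)$ | $O(\phi^{-2}\ln N)$ | $C^{-1/2}$ |

Since $\phi\sqrt N=\phi^{-2}=N^{1/3}$, every kick has $\mu_{\rm kick}=O(\delta^2)$. Likewise, $\epsilon_{\rm kick}^2$ is $O(\delta^2)$ in the first two rows and $O(\delta^2\ln N)$ in the third.

Each pulse is an isometry once the emitted field is included, so norm errors add along a sequence. For mixed states we use the Bures distance $d$, the smallest norm distance between purifications. It is a metric, it does not increase under quantum channels, $d^2$ is jointly convex, and the infidelity is at most $d^2$. We leave out spontaneous emission in the next two subsections and then restore it through Eq. (5).

### C. Coarse rounds

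A coarse round begins with the sequence $\hat T^\dagger\hat B(-1)\hat T\hat B(1)$, read from right to left. For every $\vartheta$ (Appendix B),

$$
\hat T^\dagger\hat B(-1)\hat T\hat B(1)\,|\vartheta\rangle|{\rm vac}\rangle=|\vartheta\rangle\,e^{-ix_0\hat p}|{\rm vac}\rangle+O(\phi), \tag{15}
$$

where

$$
x_0=\sqrt S\sin\phi\;h(\vartheta),\qquad h(\vartheta)=\sin\vartheta\,\frac{\sin(\phi\cos\vartheta)}{\sin\phi}. \tag{16}
$$

Because $h(\vartheta+\pi)=h(\vartheta)$, Eq. (15) also holds with $|\Psi_\vartheta\rangle$ in place of $|\vartheta\rangle$.

The round ends with $\hat H=g\hat X_1\hat S_x$, applied for a time $1/\kappa$ with $\kappa/g=(1-e^{-1})\sqrt{2S}\sin\phi$. Equations (6) and (7) describe this pulse exactly, including its photon loss. Since $\langle\hat X_1(t)\rangle=\sqrt2\,x_0e^{-\kappa t}$, they give $\theta=0$ and $\langle\hat\Xi\rangle=h(\vartheta)$. The variance of $\hat\Xi$ is $\sigma^2=2g^2/(e\kappa^2)$, which is of order $N^{-2/3}$. The pulse adds $O(N^{1/3}/C)=O(\delta^2)$ to $\mu$.

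Up to a Bures distance $O(\delta)$, one round therefore maps $|\Psi_\vartheta\rangle$ to the mixture of states $|\Psi_{\vartheta'}\rangle$ with

$$
\vartheta'=\vartheta-h(\vartheta)+\xi , \tag{17}
$$

where $\xi$ is Gaussian with mean zero and variance $\sigma^2$.

To iterate this map, set $\nu=\sigma\sqrt{2\ln N}$ and take $N$ large enough that $\nu\le1/4$. Except with probability $J/N$, all $J$ values of $\xi$ satisfy $|\xi|\le\nu$. The function $h$ is odd, and on $[0,\pi/2]$ the concavity of the sine gives

$$
\frac2\pi\min\Big(\vartheta,\frac\pi2-\vartheta\Big)\le\sin\vartheta\cos\vartheta\le h(\vartheta)\le\vartheta . \tag{18}
$$

Suppose that initially $|\vartheta|\le\pi/2-4\nu$. While $|\vartheta|>\pi/4$, each round multiplies the margin $\pi/2-|\vartheta|$ by at least $1+2/\pi-1/4>4/3$. Once $|\vartheta|\le\pi/4$, the tilt stays in this range and obeys $|\vartheta'|\le0.4|\vartheta|+\nu$. It is therefore at most $2\nu$ after

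$$
\frac{\ln N}{3}\Big(\frac1{\ln(4/3)}+\frac1{\ln2.5}\Big)+O(1)
$$

rounds and remains so. This number is less than $J$ for large $N$.

### D. Final round

The remaining tilt can still exceed the width $N^{-1/2}$ of a coherent spin state. With $u=1/\sin\phi$, we remove it by applying

$$
\hat W=\hat A\;\hat B\big(\tfrac u2\cos\phi\big)\,\hat T^\dagger\hat B(-u)\,\hat T\,\hat B\big(\tfrac u2\cos\phi\big)\;\hat A . \tag{19}
$$

Near the north pole, the five middle factors combine to $e^{-i\hat p\hat S_y/\sqrt S}$. Then $\hat W$ is the three-pass swap of light–atom interfaces [19], which exchanges the spin fluctuations with the cavity vacuum. Appendix C shows that, for $|\vartheta|\le2\nu$,

$$
\hat W|\vartheta\rangle|{\rm vac}\rangle=|S,S\rangle_z|\chi_\vartheta\rangle+O(\phi) \tag{20}
$$

for some normalized cavity state $|\chi_\vartheta\rangle$.

Every factor of $\hat W$ commutes with the parity $\hat\Pi=e^{i\pi\hat S_x}$, which exchanges the branches. The other branch thus leaves the cavity in the same state $|\chi_\vartheta\rangle$, with the same phase. Including photon loss, the final round takes $|\Psi_\vartheta\rangle$ to within $O(\delta\sqrt{\ln N})$ of $|\Psi_0\rangle$.

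### E. Fidelity and quantum Fisher information

The first stage gives $|\vartheta|\le\pi/2-4\nu$ with probability $\operatorname{erf}\sqrt{\pi r/8}-O(\nu)$. This holds uniformly in $r$, because centered Gaussian densities are uniformly bounded on $|\vartheta|\ge1/2$. For each such tilt, the final Bures distance from the target is

$$
O\big(J\delta+\sqrt{J/N}+\delta\sqrt{\ln N}\big)=O(\delta\ln N).
$$

The correction adds $O(\delta^2\ln N)$ to $\mu$, and $\nu=O(\delta^2\sqrt{\ln N})$. Equations (5) and (9) now give our main result,

$$
F\ge\exp\Big[-\frac{15\pi N}{2C}\Big(r+\frac1r\Big)\Big]\operatorname{erf}\sqrt{\frac{\pi r}8}\;-\;K\delta^2\ln^2N . \tag{21}
$$

It holds for all even $N$, all $C\ge1$ and all $r>0$, since small $N$ is covered by enlarging $K$.

For $C\ge eN$ we choose $r=(8/\pi)\ln(C/N)$. Using $\operatorname{erfc}z\le e^{-z^2}$, we obtain

$$
1-F\le\frac NC\Big(60\ln\frac CN+11\Big)+K\ln^2N\Big(\frac{N^{1/3}}{\sqrt C}+\frac1{N^{1/3}}\Big). \tag{22}
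$$

The last term vanishes as $N\to\infty$ at fixed $C/N$. It is $O(N/C)$ whenever $C\le N^{4/3}/\ln^4N$, which proves the upper bound in Eq. (1).

For $F>1/2$, the quantum Fisher information obeys $\mathcal F[\hat S_z]\ge(2F-1)^2N^2$ [20]. It therefore approaches the Heisenberg limit $4S^2$ with a relative deficit of at most $4(1-F)$.

## IV. LIMITS ON ALL DETERMINISTIC PROTOCOLS

We now consider an arbitrary protocol with $N\ge6$. The cavity may also have any nonlinearity, and may be coupled to ideal auxiliary systems that do not interact directly with the atoms. Such terms drop out of the equations below. We show that spontaneous emission rules out a large exposure, while cavity decay rules out a small one.

### A. Spontaneous emission

Let $\hat{\mathcal P}$ and $\hat{\mathcal P}'$ project onto total spin $S$ and $S-1$. The target has total spin $S$, so $1-F\ge y$, where $y=1-\langle\hat{\mathcal P}\rangle$. Only the Pauli errors change $y$, and

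$$
\sum_{n,\alpha}\hat\sigma_\alpha^{(n)}\hat{\mathcal P}\hat\sigma_\alpha^{(n)}=(N+2)\hat{\mathcal P}+2\,\frac{N+1}{N-1}\hat{\mathcal P}' . \tag{23}
$$

To see this, note that the left side commutes with permutations and global rotations. It is therefore constant on each total-spin sector, and it vanishes below spin $S-1$. The first coefficient follows from $\hat{\mathcal P}\hat\sigma_\alpha^{(n)}\hat{\mathcal P}=2\hat S_\alpha\hat{\mathcal P}/N$. The second follows by taking the trace, with $\operatorname{Tr}\hat{\mathcal P}=N+1$ and $\operatorname{Tr}\hat{\mathcal P}'=(N-1)^2$.

The total error rate is $5N\gamma_{\rm eff}/4$, and no single rate exceeds $\gamma_{\rm eff}/2$. Hence

$$
\dot y\ge\gamma_{\rm eff}\Big[\Big(\frac{3N}4-1\Big)(1-y)-\frac{N+1}{N-1}\,y\Big]. \tag{24}
$$

The right side describes relaxation at a rate of at least $3N\gamma_{\rm eff}/4$ towards a value of at least $1-2/N$. With Eq. (4), this gives

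$$
1-F\ge\Big(1-\frac2N\Big)\big(1-e^{-9N\tau/C}\big). \tag{25}
$$

### B. Cavity decay

Imagine an observer who heterodynes the lost light, which leaves the average state unchanged. If $\tau$ is small, this observer can predict the orientation of each atom. An atom in a cat state, however, has no orientation.

The heterodyne records are $dY_k=\sqrt\kappa\langle\hat X_k\rangle dt+dW_k$, where $W_1,W_2$ are independent Wiener processes and averages refer to the conditional state [21]. For one atom, let $\mathbf v=\langle\hat{\boldsymbol\sigma}\rangle$ and $\mathbf t_k=\langle\hat{\boldsymbol\sigma}\hat X_k\rangle$. The Itô stochastic master equation gives

$$
d\mathbf v=\Big(\mathbf f\times\mathbf v-G\mathbf v+\sum_k\mathbf g_k\times\mathbf t_k\Big)dt+\sqrt\kappa\sum_k\big(\mathbf t_k-\langle\hat X_k\rangle\mathbf v\big)dW_k, \tag{26}
$$

where $G=\gamma_{\rm eff}\operatorname{diag}(\frac32,\frac32,2)$. From the records, the observer computes the vector defined by $\mathbf w(0)=\mathbf v(0)=\mathbf e_z$ and

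$$
d\mathbf w=(\mathbf f\times\mathbf w+G\mathbf w)\,dt+\frac1{\sqrt\kappa}\sum_k(\mathbf g_k\times\mathbf w)\,dY_k . \tag{27}
$$

In the drift of $\mathbf v\cdot\mathbf w$, the terms containing $\mathbf f$, $G$ and $\langle\hat X_k\rangle$ cancel in pairs. What remains is

$$
\sum_k\big[(\mathbf g_k\times\mathbf t_k)\cdot\mathbf w+\mathbf t_k\cdot(\mathbf g_k\times\mathbf w)\big]=0 . \tag{28}
$$

Moreover, for every record,

$$
d|\mathbf w|^2=\Big(2\mathbf w\cdot G\mathbf w+\frac1\kappa\sum_k|\mathbf g_k\times\mathbf w|^2\Big)dt\le\Big(1+\frac{48}C\Big)|\mathbf w|^2d\tau . \tag{29}
$$

Thus $\mathbf v\cdot\mathbf w$ is a bounded martingale with mean 1, and it follows that $\mathbb E|\mathbf v|\ge e^{-(1+48/C)\tau/2}$.

A conditional state of fidelity $F_c$ is within trace distance $\sqrt{1-F_c}$ of the target, whose Bloch vector is zero. Hence $|\mathbf v|\le2\sqrt{1-F_c}$. Averaging and using concavity gives $\mathbb E|\mathbf v|\le2\sqrt{1-F}$, so

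$$
1-F\ge\tfrac14\,e^{-(1+48/C)\tau}. \tag{30}
$$

### C. Required cooperativity

Eliminating $\tau$ between Eqs. (25) and (30), we find that any protocol with $1-F\le\varepsilon<1/4$ needs

$$
C+48\;\ge\;\frac{9N\,\ln[1/(4\varepsilon)]}{-\ln[1-\varepsilon N/(N-2)]}. \tag{31}
$$

This implies the lower bound in Eq. (1). Indeed, if $\varepsilon\le9(N/C)\ln(C/N)$ and $C/N\to\infty$, then $\ln[1/(4\varepsilon)]\ge(1-o(1))\ln(C/N)$, while the denominator is $(1+o(1))\varepsilon$.

Equivalently, fix $\varepsilon$ and let $N\to\infty$. By Eqs. (22) and (31), the smallest sufficient cooperativity lies between 9 and 60 times $(N/\varepsilon)\ln(1/\varepsilon)$, to leading order in small $\varepsilon$. The estimates of Section II C give $N^2/\varepsilon^2$ for uncorrected twisting and $N^2/\varepsilon^{3/2}$ with heralding.

Imperfect monitoring of the output, as in quantum erasure [22], cannot remove the factor $N$. Suppose that a fraction $\eta<1$ of the light is detected and used for feedback, with a fixed intensity schedule $g^2(t)$ and no postselection. The observer heterodynes the remainder and is also given the detected record. That record only adds to Eq. (26) a zero-mean noise uncorrelated with $dW_k$. Equations (26)–(29) then hold with $(1-\eta)\kappa$ in place of $\kappa$, and the left side of Eq. (31) becomes $C/(1-\eta)+48$.

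### D. Possible experimental parameters

For sufficiently large $N$, Eq. (21) gives $F>1/2$ at $C=130N$ with $r=2$. It gives $F>0.9$ at $C=2000N$ with $r=6$. For the latter fidelity, Eq. (31) demands about $78N$, while the first-order estimate (10) calls for about $7400N^2$.

The cavity detuning is thus only a few times $\kappa$, independent of $N$. The strongest kicks are those in $\hat T$, for which $\gamma_{\rm eff}=6\phi\kappa$. The atoms therefore remain weakly excited when $\phi\kappa\ll\gamma$.

These statements are asymptotic. We have not evaluated $K$, and at fixed $C/N$ the remainder in Eq. (22) decreases only as $N^{-1/6}\ln^2N$. We therefore claim no advantage for small ensembles, and the required cooperativities remain beyond present optical cavities. The model also assumes uniform couplings, a known atom number and accurate pulses.

## V. CONCLUSION

We have shown that the engineered Dicke model can prepare a spin cat state deterministically with a cooperativity proportional to $N$ rather than $N^2$. The twisting is run in a regime of heavy photon loss, and a short sequence of global pulses then restores the axis of the cat. In the range of Eq. (1), the infidelity is of order $(N/C)\ln(C/N)$. This lies below the $\sqrt{N/C}$ scale of schemes without correction, and is optimal up to a constant factor.

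It remains to close the gap between the constants 9 and 60, and to find the optimum for $C\gg N^{4/3}$. Numerical optimization could show at which atom number the correction starts to pay. The lower bound relies on collective control and state-independent scattering, so it leaves room for schemes with individual addressing, dark states or postselection.

## Appendix A: Photon Loss During a Kick

Let $\psi(t)$ be the lossless state. Let $\varphi(t)$ be the unnormalized no-jump state, which obeys $\dot\varphi=(-i\hat H-\kappa\hat a^\dagger\hat a)\varphi$ with $\varphi(0)=\psi(0)$. For $z=\operatorname{Re}\langle\psi|\varphi\rangle$,

$$
\dot z=-\kappa\operatorname{Re}\langle\hat a\psi|\hat a\varphi\rangle\ge-\frac\kappa2\|\hat a\psi\|^2-\frac\kappa2\|\hat a\varphi\|^2=-\frac\kappa2\|\hat a\psi\|^2+\frac14\frac{d\|\varphi\|^2}{dt}. \tag{A1}
$$

Integrating and using $\|\varphi\|^2\ge2z-1$ gives $1-z\le\kappa\int\|\hat a\psi\|^2dt$.

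The full state, including the emitted field, is normalized and has $\varphi$ as its vacuum component. Therefore $\epsilon_{\rm kick}^2=2(1-z)$. An ideal kick conserves $\hat S_e$ and shifts $\hat a$ by a multiple of $\hat S_e$, with a coefficient of modulus at most $|s|/\sqrt2$. Hence $\|\hat a\psi(t)\|^2\le2\langle\hat a^\dagger\hat a\rangle+s^2\langle\hat S_e^2\rangle$, which proves Eq. (14).

## Appendix B: Derivation of the State After a Coarse Round

In the basis of $\hat S_z$ one finds

$$
\hat T^\dagger\hat S_\pm\hat T-\hat S_\pm=\zeta_\pm(\hat S_z)\hat S_\pm,\qquad \zeta_\pm(m)=e^{\pm i\phi(m\mp1/2)/S}-1 . \tag{B1}
$$

On $[-S,S]$ we have $|\zeta_\pm|\le2\phi$ and $|\zeta_\pm'|\le\phi/S$.

The state $|\vartheta\rangle$ has mean spin $S(0,\sin\vartheta,\cos\vartheta)$, and each spin component has variance at most $S/2$. We apply Eq. (B1) to this state. Replacing $\hat S_\pm$ by $\pm iS\sin\vartheta$ costs at most $2\phi\sqrt{2S}$ in norm. Then replacing $\hat S_z\mp1/2$ by $S\cos\vartheta$ costs at most $\phi(\sqrt{S/2}+1/2)$. Averaging the two signs, with $\tilde S=\hat T^\dagger\hat S_x\hat T$, gives

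$$
\big\|\big[\tilde S-\hat S_x+S\sin\phi\;h(\vartheta)\big]|\vartheta\rangle\big\|=O(\phi\sqrt S) \tag{B2}
$$

uniformly in $\vartheta$.

For a fixed value $p$ of $\hat p$, the sequence in Eq. (15) equals $e^{ib\tilde S}e^{-ib\hat S_x}$ with $b=p/\sqrt S$. Now

$$
\frac d{db}\,e^{ib\sqrt Sx_0}e^{ib\tilde S}e^{-ib\hat S_x}|\vartheta\rangle=i\,e^{ib\sqrt Sx_0}e^{ib\tilde S}\big(\tilde S-\hat S_x+\sqrt Sx_0\big)|\vartheta-b\rangle . \tag{B3}
$$

By Eq. (B2) at the angle $\vartheta-b$, and since $|h'|\sin\phi\le\phi$, this vector has norm $O(\phi\sqrt S+\phi S|b|)$. Integrating over $b$ gives an error $O(\phi|p|+\phi p^2)$. Its root mean square over the vacuum distribution of $p$ is $O(\phi)$, which proves Eq. (15).

It remains to check the table of Section III B. We have $\langle\hat S_x^2\rangle=S/2$ before $\hat B(1)$, and an $O(1)$ photon number after it. Equation (B1) gives $\|\tilde S-\hat S_x\|=O(\phi S)$, so $\langle\hat S_x^2\rangle=O(\phi^2S^2)$ before $\hat B(-1)$. The photon number between the four factors is therefore $O(\phi^2N)$. Inside each loop (13), it is $O(\phi N)$ because $|\hat S_z|\le S$.

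## Appendix C: Derivation of the State After the Final Round

Define

$$
\hat Q=\frac{\hat S_x}{\sqrt S},\quad \hat P=\frac{\hat S_y}{\sqrt S},\quad \hat n=S-\hat S_z,\quad \hat L=\sqrt{1+\hat n},\quad M=\frac{\sqrt{\ln N}}\phi .
$$

For a Hermitian operator, write $\|\hat O\|_k=\langle|\hat O|^k\rangle^{1/k}$ in the state under discussion. The input is $\psi_0=|\vartheta\rangle|{\rm vac}\rangle$, with $\sqrt S|\vartheta|=O(M)$.

*Moments.* A spin component in the $xy$ plane connects $n$ and $n+1$ with a matrix element of modulus at most $\sqrt{S(n+1)/2}$. This has two consequences. First, $\|\hat Q\|_8$ and $\|\hat P\|_8$ are at most $K\|\hat L\|_8$. Second, under a rotation by an angle $\alpha$ about such an axis,

$$
\Big|\frac d{d\alpha}\langle\hat L^8\rangle\Big|\le K\sqrt S\,\langle\hat L^7\rangle\le K\sqrt S\,\langle\hat L^8\rangle^{7/8}. \tag{C1}
$$

Thus $\|\hat L\|_8$ grows by at most $K\sqrt S|\alpha|$. We apply this at each value of a controlling quadrature $\hat q$ and use Minkowski's inequality. A kick of strength $s$ about such an axis then increases $\|\hat L\|_8$ by at most $K\sqrt S|s|\,\|\hat q\|_8$.

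We take as reference states those obtained from Eq. (19) by replacing $\hat T$ with the rotation $\hat R=e^{-i\phi\hat S_z}$. In $\psi_0$ we have $\|\hat L\|_8=O(M)$, and $\|\hat Q\|_8=O(1)$ because $\hat S_x$ is binomially distributed. The first $\hat A$ maps $\hat p\to\hat p-\hat Q$, so $\|\hat p\|_8=O(1)$. The five middle factors conserve $\hat p$, and $\hat R$ conserves $\hat L$. Hence $\|\hat L\|_8=O(M)$ throughout these factors.

The operator $\hat Q$ changes only under $\hat R$ and $\hat R^\dagger$, to $\hat Q\cos\phi\mp\hat P\sin\phi$, so $\|\hat Q\|_2=O(\phi M)$. Each $\hat B$ shifts $\hat x$ by $O(1/\phi)\hat Q$, so $\|\hat x\|_2=O(M)$. These bounds give the table entries for the first six factors.

*Replacing the twists.* We have the exact identity

$$
\hat T=e^{i\phi S/2}\,\hat R\,e^{-i\phi\hat n^2/N}. \tag{C2}
$$

The constant phase cancels against that of $\hat T^\dagger$. Each replacement therefore costs at most $\phi\|\hat L\|_8^4/N=O(N^{-1/2}\ln^2N)$ in norm.

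*Combining the middle factors.* For fixed $p$, set $b=up/\sqrt S$. The middle factors are now $e^{\hat Z_1/2}e^{\hat Z_2}e^{\hat Z_1/2}$, with

$$
\hat Z_1=-ib\cos\phi\,\hat S_x,\qquad \hat Z_2=ib(\cos\phi\,\hat S_x-\sin\phi\,\hat S_y).
$$

For anti-Hermitian $\hat Z_1$ and $\hat Z_2$, this product differs from $e^{\hat Z_1+\hat Z_2}$ in operator norm by at most [23]

$$
\tfrac1{12}\big\|[\hat Z_2,[\hat Z_2,\hat Z_1]]\big\|+\tfrac1{24}\big\|[\hat Z_1,[\hat Z_1,\hat Z_2]]\big\|\le\frac{|b|^3S\sin\phi}8=\frac{|p|^3}{8\sqrt S\sin^2\phi}. \tag{C3}
$$

Since $\|\hat p\|_6=O(1)$, we may replace the middle factors by $\hat Y=e^{-i\hat p\hat P}$ at a cost $O(\phi)$.

The reference state before the last $\hat A$ is then $\hat Y\hat A\psi_0$. As $\hat Y$ maps $\hat x\to\hat x+\hat P$, this state has $\|\hat L\|_8=O(M)$, $\|\hat x\|_8=O(M)$ and $\|\hat p\|_8=O(1)$. This completes the table.

*The swap.* Let $\hat\alpha=\hat x/\sqrt S$ and $\hat\beta=\hat p/\sqrt S$. The exact rotation formulas are $\hat A^\dagger\hat P\hat A=\hat P-\hat x+\hat E_1$ and $\hat Y^\dagger\hat Q\hat Y=\hat Q+\hat p+\hat E_2$, where

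$$
\begin{aligned}
\hat E_1&=\hat P(\cos\hat\alpha-1)+\sqrt S(\hat\alpha-\sin\hat\alpha)+\hat n\sin\hat\alpha/\sqrt S,\\
\hat E_2&=\hat Q(\cos\hat\beta-1)-\sqrt S(\hat\beta-\sin\hat\beta)-\hat n\sin\hat\beta/\sqrt S .
\end{aligned} \tag{C4}
$$

Moving $\hat Q+i\hat P=\hat S_+/\sqrt S$ through the three factors gives

$$
(\hat Q+i\hat P)\hat A\hat Y\hat A=\hat A\hat Y\hat A\,(\hat p-i\hat x)+i\hat A\hat E_1\hat Y\hat A+\hat A\hat Y\hat E_2\hat A . \tag{C5}
$$

The first term annihilates $\psi_0$, because $\hat p-i\hat x=-i\sqrt2\,\hat a$. Each term of Eq. (C4) is a product of commuting spin and cavity operators. Hölder's inequality therefore gives

$$
\|\hat E_1\hat Y\hat A\psi_0\|\le\frac1S\Big(\tfrac12\|\hat P\|_6\|\hat x\|_6^2+\tfrac16\|\hat x\|_6^3+\|\hat L\|_6^2\|\hat x\|_6\Big)=O\Big(\frac{M^3}S\Big), \tag{C6}
$$

and the same bound holds for $\hat E_2\hat A\psi_0$.

On spin-$S$ states orthogonal to $|S,S\rangle_z$, we have $\hat S_-\hat S_+=\hat n(2S+1-\hat n)\ge2S$. The component of $\hat A\hat Y\hat A\psi_0$ in that subspace thus has norm $O(M^3/S)=O(\phi)$. This proves Eq. (20).

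For the other branch, we use the same reference states multiplied by $\hat\Pi$. The loss estimates involve only $\langle\hat a^\dagger\hat a\rangle$, $\langle\hat S_x^2\rangle$ and $|\hat S_z|\le S$, so they hold unchanged.

## Appendix D: Error of Schemes Without Correction

This appendix serves only for comparison and is not restricted to the Dicke model. Consider atoms with any level structure and

$$
\hat H=\sum_n\hat H_n(t)+\hat H_c(t)+g_0\sum_n(\hat a^\dagger\hat\sigma_n+\hat a\hat\sigma_n^\dagger). \tag{D1}
$$

Here $\hat\sigma_n$ lowers the cavity-coupled transition of atom $n$, $\hat H_n$ acts on that atom, and $\hat H_c$ acts on the cavity and any auxiliary modes. The jump operators are $\sqrt{2\kappa}\,\hat a$ and $\sqrt\gamma\,\hat\sigma_n$.

Suppose that the lossless evolution $\psi(t)$ takes a pure product state of the atoms to a cat state. To first order in the loss rates, the infidelity of the joint state is

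$$
\varepsilon_1=\int\Big[2\kappa(\Delta a)^2+\gamma\sum_n(\Delta\sigma_n)^2\Big]dt,\qquad \Delta O=\|(\hat O-\langle\hat O\rangle)\psi\| . \tag{D2}
$$

Let $p_n$ be the largest eigenvalue of the reduced state $\hat\rho_n$, and $\hat P_n$ its eigenprojector. While $p_n>1/2$, we have $\dot p_n=i\langle[\hat H,\hat P_n]\rangle$. Since $\hat P_n$ commutes with $\hat\rho_n$, neither $\hat H_n$ nor the mean field $\langle\hat a\rangle$ contributes. Hence

$$
|\dot p_n|\le2g_0\,\Delta a\,\big\|[\hat\sigma_n,\hat P_n]\psi\big\|\le2g_0\,\Delta a\,\Delta\sigma_n . \tag{D3}
$$

The last step holds because, up to signs, the commutator consists of the off-diagonal blocks of $\hat\sigma_n-\langle\hat\sigma_n\rangle$ with respect to $\hat P_n$, while $\hat\rho_n$ is block diagonal.

Each $p_n$ must fall from 1 to $1/2$. Summing Eq. (D3) over the atoms, and applying the Cauchy–Schwarz and arithmetic–geometric mean inequalities, gives $N/2\le g_0\sqrt N\,\varepsilon_1/\sqrt{2\kappa\gamma}$. That is,

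$$
\varepsilon_1\ge\sqrt{N/C}. \tag{D4}
$$

This does not limit the scheme of Section III, in which the loss during the first stage is large and is subsequently corrected.
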